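\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MQ}{\mathcal{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title[Reeb chords and the rank property]{Arnold's inequality for Reeb chords and the rank property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
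Dimitroglou Rizell and Golovko proved Arnold's lower bound for the number of Reeb chords on a horizontally displaceable Legendrian submanifold whose characteristic algebra has a finite-dimensional representation. We prove the bound whenever the characteristic algebra maps to an algebra $R$ for which $R\otimes R^{\op}$ has the rank property, and we give examples of this kind that have no finite-dimensional representation. Conversely, for every non-zero $\Z_2$--algebra $R$ without the rank property and every $n\ge3$, we show that the bound fails by an arbitrarily large factor for Legendrian submanifolds of $\C^n\times\R$ with augmentations in $R$. In particular, the bound does not extend to all non-acyclic Chekanov--Eliashberg algebras: there are Legendrian submanifolds with non-acyclic algebras, a fixed number of Reeb chords and arbitrarily large Betti numbers.
\end{abstract}

\maketitle

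\section{Introduction}

\subsection{Geometric background}
Let $(P,d\theta)$ be an exact symplectic manifold of dimension $2n$ with finite geometry at infinity, and equip $P\times\R$ with the contact form $dz+\theta$. Our examples live in jet spaces $J^1Q$ with the contact form $\alpha=dz-y\,dx$, and we identify $\C^n\times\R$ with $J^1\R^n$.

The Reeb chords on a Legendrian submanifold $\Lambda$ form a set $\MQ(\Lambda)$, and they correspond to the double points of the projection of $\Lambda$ to $P$. One calls $\Lambda$ \emph{chord-generic} if this projection has only transverse double points, and \emph{horizontally displaceable} if a Hamiltonian isotopy disjoins the projection from itself. The second condition is automatic when $P=\C^n$. Our Legendrian submanifolds are closed, connected and orientable, and a \emph{link} is a finite disjoint union of them.

Fix a field $\F$, and assume that $\Lambda$ is spin unless $\F$ has characteristic two. The \emph{Chekanov--Eliashberg algebra} $(\A(\Lambda),\partial)$ is a differential graded algebra (DGA), freely generated as a unital $\F$--algebra by the chords of a chord-generic perturbation of $\Lambda$. Up to stable tame isomorphism it is a Legendrian isotopy invariant \cite{Che,EESPR}. It is graded by $\Z_2$, and by $\Z$ if the Maslov class vanishes. Ng's \emph{characteristic algebra} $\MC_\Lambda$ is its quotient by the two-sided ideal generated by the boundaries \cite{Ng}. It is zero exactly when $\A(\Lambda)$ is acyclic \cite{DRchar}.

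An \emph{augmentation} of $\Lambda$ in a unital $\F$--algebra $R$ is a unital algebra map $\MC_\Lambda\to R$. It is \emph{graded} if the Maslov class vanishes and all chords of non-zero degree are sent to zero. The existence of a (graded) augmentation in $R$ depends only on the stable tame isomorphism class of $\A(\Lambda)$.

\subsection{Algebraic background}

\begin{defn}
A unital ring $R$ has the \emph{rank property} if the module $R^N$ cannot be generated by fewer than $N$ elements, for any $N$. It has the \emph{invariant basis number (IBN) property} if $R^a\cong R^N$ implies $a=N$.
\end{defn}

Suppose that $R\neq0$ lacks the rank property. Then there is an epimorphism $R^a\to R^{a+1}$ for some $a\ge1$. By iterating and splitting it, we obtain for this fixed $a$ and \emph{every} $N>a$ matrices $X$ and $Y$ over $R$, of sizes $N\times a$ and $a\times N$, with
\begin{equation}\label{eq:XY}
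XY=I_N .
\end{equation}
If $R$ lacks the IBN property, then for some $1\le a<N$ we can also have $YX=I_a$. The endomorphism algebra of an infinite-dimensional vector space lacks both properties.

\begin{defn}
An \emph{asymptotic representation} of $\MC_\Lambda$ is a sequence of unital algebra maps $\rho_k\colon\A(\Lambda)\to\mathrm M_{d_k}(\F)$, $d_k\ge1$, such that $\operatorname{rank}\rho_k(\partial c)/d_k\to0$ for every chord $c$. It is \emph{graded} if the Maslov class vanishes and each $\rho_k$ kills the chords of non-zero degree.
\end{defn}

\subsection{Results}
Write $b_i=\dim_\F H_i(\Lambda;\F)$, and let $c_i$ be the number of chords of degree $i$. We are concerned with \emph{Arnold's inequality}
\begin{equation}\label{eq:arnold}
\tfrac12\sum_i b_i\le|\MQ(\Lambda)|
\end{equation}
and its graded refinement
\begin{equation}\label{eq:graded}
b_i\le c_i+c_{n-i},\qquad 0\le i\le n .
\end{equation}

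\subsubsection{Earlier bounds}
For horizontally displaceable $\Lambda$ with an augmentation in a field, \eqref{eq:arnold} is due to Ekholm, Etnyre and Sullivan \cite{EESor}, and \eqref{eq:graded} to Ekholm, Etnyre and Sabloff \cite{EESa}. Dimitroglou Rizell and Golovko \cite[Theorem 1.6]{DRG} extended both to augmentations in matrix algebras $\mathrm M_k(\F)$. Later, Li \cite{Li} proved such bounds in jet spaces from the existence of a compactly supported sheaf with perfect stalks, and stronger bounds were found for fillable Legendrians \cite{DRGmorse}. Floer complexes with non-commutative coefficients are developed in \cite{CDGG}, and duality at the level of bimodules in \cite{Leg}.

On the other hand, \eqref{eq:arnold} fails for the examples of Sauvaget \cite{Sau} and of Ekholm, Eliashberg, Murphy and Smith \cite{EEMS}, whose algebras are acyclic. Between the two classes lie the Legendrians for which $\MC_\Lambda$ is non-zero but has no finite-dimensional representation. Such knots were found by Sivek \cite{Siv}, and \cite[Theorem 1.10]{DRG} shows that $\MC_\Lambda$ may even lack the rank property. To our knowledge it has remained open whether \eqref{eq:arnold} holds for every $\Lambda$ with a non-acyclic algebra.

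\subsubsection{Arnold's inequality and the rank property}
The proof in \cite{DRG} counts dimensions in a long exact sequence. As explained in \cite[Section 5]{DRG}, a generalization of that argument calls for control of the ranks of free \emph{sub}modules. We use a contracting homotopy instead, and then only the rank property is needed.

\begin{thm}\label{thm:A}
Let $\Lambda\subset P\times\R$ be a chord-generic, horizontally displaceable Legendrian submanifold with an augmentation in an $\F$--algebra $R$. If $R\otimes_\F R^{\op}$ has the rank property, then \eqref{eq:arnold} holds. If the augmentation is moreover graded, then \eqref{eq:graded} holds.
\end{thm}

\begin{cor}\label{cor:asym}
For a chord-generic, horizontally displaceable $\Lambda$, inequality \eqref{eq:arnold} holds if $\MC_\Lambda$ has an asymptotic representation, and \eqref{eq:graded} holds if it has a graded one. In particular, \eqref{eq:arnold} holds if $\MC_\Lambda$ has a non-zero module of subexponential growth.
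\end{cor}

\begin{rem}\label{rem:parity}
In \cite{DRG} the ungraded bound is stated separately for even and odd degrees. For even $n$, each of the two statements is equivalent to \eqref{eq:arnold}, because $c_{\mathrm{even}}-c_{\mathrm{odd}}=\frac12\chi(\Lambda)$. For odd $n$ it should be read as \eqref{eq:arnold}, as the standard sphere shows.
\end{rem}

Our hypothesis is strictly weaker than the existence of a finite-dimensional representation.

\begin{thm}\label{thm:C}
Let $\F=\Z_2$ and $n\ge5$. There is a Legendrian submanifold $\Lambda\subset\C^n\times\R$ such that $\MC_\Lambda$ has a graded asymptotic representation, but has no finite-dimensional representation over any extension field of $\Z_2$.
\end{thm}

\subsubsection{A failure of Arnold's inequality in the non-acyclic case}
Our main result is that the rank property cannot be dispensed with.

\begin{thm}\label{thm:B}
Let $n\ge3$, and let $R$ be a non-zero $\Z_2$--algebra without the rank property. There are chord-generic, parallelizable Legendrian submanifolds $\Lambda_k\subset\C^n\times\R$, $k=1,2,\ldots$, each having vanishing Maslov class and a graded augmentation in $R$, such that
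\[
\lim_{k\to\infty}\frac{|\MQ(\Lambda_k)|}{b_i(\Lambda_k)}=0\qquad\text{for all }0<i<n .
\]
If $R$ also lacks the IBN property, they can be chosen so that $|\MQ(\Lambda_k)|$ does not depend on $k$.
\end{thm}

Taking for $R$ the endomorphism algebra of an infinite-dimensional vector space gives a negative answer to the question above.

\begin{cor}\label{cor:nonacyclic}
For each $n\ge3$ there are chord-generic Legendrian submanifolds of $\C^n\times\R$ with non-acyclic Chekanov--Eliashberg algebras over $\Z_2$, a fixed number of Reeb chords, and arbitrarily large $b_1,\ldots,b_{n-1}$. In particular, these submanifolds are not loose.
\end{cor}

Theorems \ref{thm:A} and \ref{thm:B} together give an exact criterion.

\begin{cor}\label{cor:iff}
Let $n\ge3$, and let $\mathfrak R$ be a class of non-zero $\Z_2$--algebras that is closed under $R\mapsto R\otimes R^{\op}$. Inequality \eqref{eq:arnold} holds for all chord-generic $\Lambda\subset\C^n\times\R$ with an augmentation in a member of $\mathfrak R$ if and only if every member of $\mathfrak R$ has the rank property.
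\end{cor}

The condition $n\ge3$ cannot be weakened in these three statements as far as graded augmentations are concerned; see Section \ref{sec:limits}.

The idea behind Theorem \ref{thm:B} is as follows. We draw a front with many nested cusps. Using \eqref{eq:XY}, we continue it so that almost all of its sheets disappear, while the region inside the cusps stays open and an augmentation in $R$ survives. We then push a Legendrian sphere through this region. Each cusp that it enters contributes a double point of action zero to its trace, and surgery turns this double point into topology. At the end the sphere sees few sheets, and so it has few chords.

\section{Proof of Theorem \ref{thm:A}}

Let $\Lambda'$ be obtained by perturbing $\Lambda$ with a small Morse function $f$ and translating the result far in the Reeb direction. Let $\MM$ be the free $\A(\Lambda)$--$\A(\Lambda')$--bimodule generated by the chords from $\Lambda$ to $\Lambda'$, with the differential induced from $\A(\Lambda\cup\Lambda')$. We use the following facts from \cite[Section 3.1 and Theorem 3.6]{EESa} and \cite[Section 2]{DRG}.
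\begin{enumerate}
\item There are generators $q_c$ and $p_c$ for each $c\in\MQ(\Lambda)$, and $m_x$ for each critical point $x$ of $f$. Their degrees are
\[
|q_c|=|c|,\qquad |m_x|=\operatorname{index}x-1,\qquad |p_c|=n-2-|c| .
\]
Accordingly we write $\MM=\MM_q\oplus\MM_m\oplus\MM_p$.
\item Both $\MM_p$ and $\MM_m\oplus\MM_p$ are subcomplexes. The $\MM_m$--component of $\partial m_x$ is given by the Morse differential $\partial_f$ over $\F$. No pure chords occur in this component, since they are longer than the differences between the lengths of the $m_x$.
\item Since $\Lambda$ is horizontally displaceable, $\MM$ is acyclic.
\end{enumerate}

We first construct a map $h$ of degree one on $\MM$ such that
\[
h(\mathbf a\,e\,\mathbf b)=(-1)^{|\mathbf a|}\mathbf a\,h(e)\,\mathbf b,\qquad \partial h+h\partial=\id .
\]
By the Leibniz rule it suffices to satisfy the second equation on generators, and we proceed by induction on their length. If $h$ is defined on all generators shorter than $e$, then $e-h(\partial e)$ is defined and is a cycle. By (3) we may take $h(e)$ to be a homogeneous primitive of it.

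Now extend scalars from $\A(\Lambda)$ and $\A(\Lambda')$ to $\MC_\Lambda$ and $\MC_{\Lambda'}$. Both $\partial$ and $h$ descend to maps that are bimodule morphisms up to the sign $(-1)^{|\mathbf a|}$. Write $\partial_{\beta\gamma}$ and $h_{\beta\gamma}$ for their components from $\MM_\gamma$ to $\MM_\beta$. By (2),
\begin{equation}\label{eq:mm}
\id=\partial_{mm}h_{mm}+h_{mm}\partial_{mm}+\partial_{mq}h_{qm}+h_{mp}\partial_{pm}\qquad\text{on }\MM_m .
\end{equation}

Let $H=H_*(\Lambda;\F)$, with $H_i$ placed in degree $i-1$. Choose graded linear maps $j$ from $H$ to the Morse complex and $\pi$ in the other direction, with $\pi j=\id$, $\partial_fj=0$ and $\pi\partial_f=0$. Extend them to bimodule maps. Then \eqref{eq:mm} gives
\[
\id=(\pi\partial_{mq})(h_{qm}j)+(\pi h_{mp})(\partial_{pm}j)\qquad\text{on }\MC_\Lambda\otimes H\otimes\MC_{\Lambda'} .
\]
This bimodule is therefore generated by the elements
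\[
\pi\partial_{mq}(q_c)\quad\text{and}\quad\pi h_{mp}(p_c),\qquad c\in\MQ(\Lambda),
\]
whose degrees are $|c|-1$ and $n-|c|-1$, respectively.

By invariance, $\Lambda'$ also has an augmentation in $R$, which is graded if that of $\Lambda$ is. Applying the two augmentations, we find that $R\otimes H\otimes R$ is generated by $2|\MQ(\Lambda)|$ elements. It is a free $R\otimes R^{\op}$--module of rank $\sum b_i$, so the rank property gives \eqref{eq:arnold}.

Graded augmentations kill all coefficients of non-zero degree. In that case the two generators associated to $c$ lie in $R\otimes H_{|c|}\otimes R$ and $R\otimes H_{n-|c|}\otimes R$, respectively. Hence $R\otimes H_i\otimes R$ is generated by $c_i+c_{n-i}$ elements, and \eqref{eq:graded} follows.\qed

\begin{proof}[Proof of Corollary \ref{cor:asym}]
Put $\A=\A(\Lambda)$. Let $R=\A/I$ be $\MC_\Lambda$ or, in the graded case, its quotient by the chords of non-zero degree. For each fixed $w\in I$, the rank of $\rho_k(w)$ is $o(d_k)$. So the algebra maps
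\[
\A\otimes\A^{\op}\to\mathrm M_{d_k^2}(\F),\qquad \mathbf a\otimes\mathbf b\mapsto\rho_k(\mathbf a)\otimes\rho_k(\mathbf b)^T,
\]
send each element of $I\otimes\A+\A\otimes I$ to matrices of rank $o(d_k^2)$. Suppose that \eqref{eq:XY} holds over $R\otimes R^{\op}$. Lifting the entries and applying these maps gives $Nd_k^2-o(d_k^2)\le ad_k^2$, so $N\le a$. Thus Theorem \ref{thm:A} applies.

For the last claim, let $v\ne0$ be an element of the module, and let $V_k$ be spanned by the images of $v$ under words with at most $k$ letters. Let $l$ bound the number of letters of the words in all $\partial c$. Subexponential growth gives $\dim V_{k-l}/\dim V_k\to1$ along a subsequence. Define $\rho_k(c)$ as the action of $c$ followed by a linear projection to $V_k$. Then $\rho_k(\partial c)$ vanishes on $V_{k-l}$, so we obtain an asymptotic representation.
\end{proof}

\section{Fronts with many nested cusps and few sheets}\label{sec:fronts}

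From now on $\F=\Z_2$. In this section and the next, $R$ is a non-zero unital $\Z_2$--algebra.

\subsection{States and moves}
The following is a version, with coefficients in $R$, of the Morse complex sequences of Pushkar and Henry; see \cite{Hen}.

\begin{defn}
A \emph{state} consists of a finite set of \emph{sheets} ordered from top to bottom, a \emph{potential} $\mu(p)\in\Z$ for each sheet $p$, and a matrix $D=(D_{pq})$ over $R$. We require that $D^2=0$, and that $D_{pq}=0$ unless $p$ is above $q$ and $\mu(p)=\mu(q)+1$. There are three kinds of \emph{moves}.
\begin{enumerate}
\item[(M1)] Interchange adjacent sheets $p$ and $q$ for which $D_{pq}=D_{qp}=0$.
\item[(M2)] Conjugate $D$ by $I+H$, where $H_{pq}=0$ unless $p$ is above $q$ and $\mu(p)=\mu(q)$.
\item[(M3)] Insert (a \emph{birth}) or delete (a \emph{death}) two adjacent sheets that span a direct summand on which $D=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.
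\end{enumerate}
\end{defn}

Moves are reversible. Any reordering of the sheets for which $D$ remains strictly upper triangular is a composition of moves (M1). A sequence of moves determines a front with a Maslov potential, read from left to right: we draw a crossing for (M1), nothing for (M2), and a left or right cusp for a birth or a death.

\begin{lem}\label{lem:aug}
Suppose that a sequence of moves begins and ends with the empty state, and that its front defines a knot $\lambda\subset J^1\R$. Then the torus $\lambda\times S^1\subset J^1(\R\times S^1)\subset J^1\R^2$ has a graded augmentation in $R$.
\end{lem}

\begin{proof}
By a theorem of Rutherford and Sullivan \cite[Theorem 1.1]{RS}, the Chekanov--Eliashberg algebra of a Legendrian surface is stable tame isomorphic to its cellular DGA. We recall the latter for fronts without swallowtails. Choose a polygonal decomposition of the base whose $1$--skeleton contains the projections of the crossing arcs and cusp edges. A $d$--cell contributes one generator of degree $\mu(p)-\mu(q)+d-1$ for each pair of sheets with $p$ strictly above $q$ over that cell. These generators are collected into matrices $A$, $B$ or $C$ for $d=0$, $1$ or $2$, and
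\begin{gather*}
\partial A=A^2,\qquad \partial B=A_+(I+B)+(I+B)A_-,\\
\partial C=A_+C+CA_-+\Pi_1+\Pi_2 .
\end{gather*}
Here $A_-$ and $A_+$ belong to an initial and a terminal vertex of the cell, and $\Pi_1$, $\Pi_2$ are the products of the matrices $(I+B)^{\pm1}$ along the two boundary paths between these vertices. If two sheets meet in a cusp edge over a boundary cell, one inserts the block $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ into its matrix $A$, or a zero block into its matrix $B$.

Decompose the annulus by radial segments and circles $\{x\}\times S^1$. Use one circle for each crossing and each cusp, and two consecutive circles for each move (M2). Send each $A$ to the matrix $D$ of the current state; at a cusp, use the state with fewer sheets. On the radial edges belonging to a move (M2), oriented to the right, send $B$ to $H$. Send all other $B$, and all $C$, to zero. The definitions of states and moves say that this assignment is graded and kills $\partial A$ and $\partial B$. It kills $\partial C$ because the two radial sides of each rectangle carry the same matrix.
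\end{proof}

\subsection{Some sequences of moves}
A \emph{block} of a state is a set of consecutive sheets of equal potential. The \emph{cone} $\Cone(\St)$ of a state $\St$ has two sheets $p^+$ and $p^-$ for each sheet $p$, of potentials $\mu(p)+1$ and $\mu(p)$. All $p^+$ lie above all $p^-$, each half is ordered as $\St$, and the matrix is $\left(\begin{smallmatrix}D&I\\0&D\end{smallmatrix}\right)$. We draw the upper half in $\{z>0\}$ and the lower half in $\{z<0\}$, and call $\{z=0\}$ the \emph{axis}.

For a $k\times k$ matrix $Z$, let $\St(Z)$ be the state with $k$ sheets of potential $1$ above $k$ sheets of potential $0$, and with matrix $\left(\begin{smallmatrix}0&Z\\0&0\end{smallmatrix}\right)$.

\begin{lem}\label{lem:moves}\leavevmode
\begin{enumerate}
\item Moves of types (M1) and (M2) inside a block can conjugate $D$ by any product of elementary matrices of that block. They can also lead from a state to itself while the front interchanges two prescribed sheets of the block.
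\item For a state $\St$ with $r$ sheets, there is a sequence without deaths from the empty state to $\Cone(\St)$. Its front consists of $r$ vertical translates of a left cusp.
\item A sequence from $\St$ to $\St'$ gives a sequence from $\Cone(\St)$ to $\Cone(\St')$ whose front avoids the axis. Each birth or death is replaced by one in each half.
\item If \eqref{eq:XY} holds, there is a sequence from $\St(0_N)$ via $\St(0_N\oplus I_a)$ to $\St(I_a+YX)$. It has only births before the middle state and only deaths after it, apart from moves (M1) and (M2).
\end{enumerate}
\end{lem}

\begin{proof}
(1) The matrix $D$ has no entries between sheets of a block, so these can be reordered freely. To conjugate by an elementary matrix, reorder so that it is upper triangular, apply (M2), and restore the order. A transposition matrix is a product of three elementary matrices. Conjugating by it and then interchanging the two sheets returns the original state.

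(2) After $r$ births we have pairs $p^+,p^-$ stacked in the order of $\St$, with matrix $\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$ when written in terms of the two halves. In this order $p^-$ lies above $q^+$ whenever $p$ lies above $q$. So conjugation by $\left(\begin{smallmatrix}I&0\\D&I\end{smallmatrix}\right)$ is a move (M2), and it produces $\left(\begin{smallmatrix}D&I\\0&D\end{smallmatrix}\right)$. Now move all $p^+$ above all $p^-$.

(3) Perform each move in both halves. This suffices for (M1) and (M2). In general, a move (M2) with $H$ going from the upper half to the lower half has the effect
\begin{equation}\label{eq:homotopy}
\begin{pmatrix}D&Z\\0&D\end{pmatrix}\longmapsto\begin{pmatrix}D&Z+DH+HD\\0&D\end{pmatrix}.
\end{equation}
After a pair $p,q$ with $D_{pq}=1$ is born in both halves, the off-diagonal block is the identity on the old sheets and zero on the new ones. Applying \eqref{eq:homotopy} with the single entry $H_{q^+p^-}=1$ makes it the identity. A death is the reverse process.

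(4) We reach $\St(0_N\oplus I_a)$ by $a$ births between the two blocks and a reordering. As in Whitehead's lemma, consider
\[
G=\begin{pmatrix}I_N&0\\Y&I_a\end{pmatrix}\begin{pmatrix}I_N&X\\0&I_a\end{pmatrix}\begin{pmatrix}I_N&0\\Y&I_a\end{pmatrix}=\begin{pmatrix}0&X\\Y&I_a+YX\end{pmatrix}.
\]
This is a product of elementary matrices, and $G^2=I$. Since $XY=I_N$, the matrix $I_a+YX$ is idempotent and satisfies $X(I_a+YX)=0$ and $(I_a+YX)Y=0$. Hence
\[
G\,(0_N\oplus I_a)\,G^{-1}=I_N\oplus(I_a+YX).
\]
Apply (1) to both blocks, and then remove the summand $I_N$ by reorderings and $N$ deaths.
\end{proof}

\subsection{The knots}
By a \emph{standard cusp} we mean a left cusp on the axis which has the form $(x,y,z)=(x^0+u^2,u,\frac23u^3)$ for small $|u|$, and whose lower sheet has potential $0$ or $1$.

For a knot $\lambda\subset J^1S^1$, let $\lambda^U\subset J^1\R$ be its Legendrian satellite along the standard unknot $U$. If $\lambda$ is cut open into a tangle with $r$ strands at each end, the front of $\lambda^U$ is obtained by inserting this tangle into the lower arcs of $r$ vertical translates of the front of $U$; see \cite{NR}.

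\begin{prop}\label{prop:knots}
Suppose that \eqref{eq:XY} holds, with $1\le a<N$.
\begin{enumerate}
\item There are a chord-generic knot $\lambda\subset J^1\R$ with a Maslov potential, and numbers $s_-<s_+$, with the following properties. The front has no sheets over $s_-$, and has $4a$ smooth sheets of distinct slopes over $s_+$. Over $[s_-,s_+]$ it meets the axis only in $2N$ standard cusps. The torus $\lambda\times S^1$ has a graded augmentation in $R$.
\item If moreover $YX=I_a$, there is a chord-generic knot $\lambda\subset J^1S^1$ with a Maslov potential, whose front meets the axis only in $2(N-a)$ standard cusps, and such that $\lambda^U\times S^1$ has a graded augmentation in $R$.
\end{enumerate}
\end{prop}

\begin{proof}
We can pass from $\Cone(\St(0_k))$ to $\Cone(\St(0_{k+1}))$ by two births at standard cusps, one with each of the two potentials, and reorderings within each half.

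For (1), start with the empty state and reach $\Cone(\St(0_N))$ in this way. By parts (3) and (4) of Lemma \ref{lem:moves}, continue to $\Cone(\St(I_a+YX))$ without meeting the axis. This state has $4a$ sheets, and we place it over $s_+$. Close up the front by running Lemma \ref{lem:moves}(2) backwards.

For (2), start with $\mathsf T=\Cone(\St(0_a))$ and proceed in the same way to $\Cone(\St(0_N))$, and then to $\Cone(\St(I_a+YX))$. The last state is again $\mathsf T$, so we can glue the ends to obtain a front over $S^1$.

We next make these fronts connected. All births precede the state $\Cone(\St(0_N\oplus I_a))$ and all deaths follow it, so every component passes through it. This state has four blocks. If two sheets of one block lie on different components, insert the interchange from Lemma \ref{lem:moves}(1), which merges these components. Eventually each block lies on a single component. The standard cusps join each upper block to a lower block, and the births in the lower half join the two lower blocks. So we obtain a knot. A small perturbation away from the standard cusps makes it chord-generic.

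In case (1), Lemma \ref{lem:aug} now provides the augmentation. In case (2), we exhibit a sequence of moves with the front of $\lambda^U$. Go from the empty state to $\Cone(\mathsf T)$ by Lemma \ref{lem:moves}(2). The matrix of $\mathsf T$ is $D=\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$, so $DH+HD=I$ for $H=\left(\begin{smallmatrix}0&0\\I&0\end{smallmatrix}\right)$. By \eqref{eq:homotopy}, one move (M2) turns $\Cone(\mathsf T)$ into the direct sum of its two halves. Run the sequence defining $\lambda$ in the lower half, and then undo the two preceding steps. Lemma \ref{lem:aug} applies again.
\end{proof}

\section{Exact Lagrangian cobordisms and their doubles}

\subsection{Preliminaries}
An \emph{exact Lagrangian cobordism} from $\Lambda_-$ to $\Lambda_+$ will mean an embedded submanifold $L\subset\R_\tau\times J^1Q$ which is cylindrical over the links $\Lambda_\pm$ outside a compact set, and for which $e^\tau\alpha|_L=df$ with $f$ compactly supported.

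For a link $\Lambda\subset J^1Q$ and a function $h\colon S^1\to(0,\infty)$, put
\[
\Sigma_h\Lambda=\{(x,\vartheta;\,h(\vartheta)y,\,h'(\vartheta)z;\,h(\vartheta)z):(x,y,z)\in\Lambda\}\subset J^1(Q\times S^1).
\]
This link is Legendrian isotopic to $\Lambda\times S^1$. If $\Lambda$ is chord-generic and $h$ is a Morse function with two critical points, then $\Sigma_h\Lambda$ is chord-generic with $2|\MQ(\Lambda)|$ chords. We regard $\R^d\times S^1$ as an open subset of $\R^{d+1}$, so that for $Q=\R^d$ this is the front spinning of $\Lambda$. We need three facts about links in $J^1\R^d$.
\begin{enumerate}
\item[(F1)] If a connected $\Lambda$ has a graded augmentation in $R$, then so does $\Sigma_h\Lambda$ \cite[Theorem 1.8]{DRG}.
\item[(F2)] If each component of a link has a graded augmentation in $R$, then so does the link, for any Maslov potential. Indeed, every word in the boundary of a mixed chord contains a mixed chord, so we may send all mixed chords to zero.
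\item[(F3)] An exact Lagrangian cobordism with vanishing Maslov class induces a unital graded DGA morphism $\A(\Lambda_+)\to\A(\Lambda_-)$ \cite{EkSFT,EHK,DRlift}. So a graded augmentation of $\Lambda_-$ gives one of $\Lambda_+$.
\end{enumerate}

\subsection{Doubling a cobordism}
Legendrian doubles of Lagrangian fillings were introduced by Ekholm \cite{EkNonloose}; see also \cite{CE}. We need the following version for cobordisms.

\begin{lem}\label{lem:double}
Let $L$ be a connected exact Lagrangian cobordism with vanishing Maslov class between chord-generic links $\Lambda_\pm\subset J^1\R^2$. Suppose that each component of $\Lambda_-$ has a graded augmentation in $R$. Then the double of the compact part of $L$ has a chord-generic Legendrian embedding $\Lambda\subset J^1\R^3$ with vanishing Maslov class, a graded augmentation in $R$, and
\[
|\MQ(\Lambda)|=|\MQ(\Lambda_-)|+|\MQ(\Lambda_+)| .
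\]
\end{lem}

\begin{proof}
Write the points of $L$ as $q=(\tau,x,y,z)$. Assume that $L$ is cylindrical and $f=0$ outside a compact subset of $\{0<\tau<T\}$. Choose a Morse function $g\colon S^1\to\R$ with two critical points, $\min g<0$ and $\max g>T$. The manifold
\[
\Lambda=\{(q,\vartheta)\in L\times S^1:\tau=g(\vartheta)\}
\]
is the required double. Map it to $J^1(\R^2\times S^1)\subset J^1\R^3$ by
\[
(q,\vartheta)\mapsto(x,\vartheta;\,e^\tau y,\,g'e^\tau z;\,e^\tau z-f).
\]
This map is Legendrian, since
\begin{equation}\label{eq:lift}
d(e^\tau z-f)=e^\tau y\,dx+e^\tau z\,d\tau\quad\text{on }L .
\end{equation}
Where $g'\neq0$, the Lagrangian projection determines $q$, so there are no chords. Near the two critical points of $g$ the image is $\Sigma_{e^g}\Lambda_\pm$. Hence $\Lambda$ is embedded and chord-generic, with the stated number of chords.

To find an augmentation, we construct a cobordism from a spinning of $\Lambda_-$ to $\Lambda$. Fix $\beta>0$ so large that the map
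\begin{equation}\label{eq:inj}
q\mapsto\Bigl(\tau,x,y,z-\frac{e^{-\tau}f}{1+\beta}\Bigr)
\end{equation}
is injective on $L$. This is possible because the map is a compactly supported, $C^1$--small perturbation of the inclusion. Choose a non-decreasing function $\sigma(t)$ which is a constant smaller than $-\max g$ for $t\ll0$, vanishes for $t\gg0$, and satisfies $\sigma'(t)=\beta$ whenever $\max g+\sigma(t)\in[0,T]$. Put
\[
V=\{(q,\vartheta,t)\in L\times S^1\times\R:\tau=g(\vartheta)+\sigma(t)\}.
\]
At a point of $V$ with $\tau\in[0,T]$, one of $g'$ and $\sigma'$ is non-zero. At all other points $d\tau|_L\neq0$. So $V$ is a manifold. Map it to $\R_t\times J^1(\R^2\times S^1)$ by
\[
(q,\vartheta,t)\mapsto\bigl(t;\,x,\vartheta;\,e^\tau y,\,g'e^\tau z;\,(1+\sigma')e^\tau z-f\bigr).
\]
By \eqref{eq:lift}, the Liouville form $e^t\alpha$ pulls back to $d(e^t\sigma'e^\tau z)$, and this primitive has compact support. The positive end is $\Lambda$, and the negative end is of the form $\Sigma_h\Lambda_-$.

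We check that this map is an embedding. The image of a point determines $t,\vartheta,\tau,x$ and $y$. It also determines $z$ if $g'\ne0$ or $\tau\notin[0,T]$. In the remaining case $\sigma'=\beta$, and it determines $q$ by \eqref{eq:inj}. Similarly, a tangent vector in the kernel of the differential is annihilated by $dt,d\vartheta,d\tau,dx$ and $dy$. If $g'\neq0$ or $\tau\notin[0,T]$, it is also annihilated by $dz$. In the remaining case we use that $df=e^\tau dz$ on this vector. The last coordinate then gives $\beta e^\tau dz=0$.

By \eqref{eq:lift}, $L$ lifts to a Legendrian in $J^1(\R^2\times\R_\tau)$ with height function $e^\tau z-f$. The corresponding lift of $V$ has height function $e^t(e^\tau z-f)$. So if $\Phi(x,\tau,w)$ is a local generating family for the first lift, then $e^t\Phi(x,g(\vartheta)+\sigma(t),w)$ is one for the second. Their Hessians in $w$ differ by a positive factor. The Maslov class of $V$ is therefore the pull-back of that of $L$, and it vanishes. Now (F1), (F2) and (F3) give a graded augmentation of $\Lambda$.
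\end{proof}

\subsection{Pushing spheres into cusps}
Let $\lambda$ be one of the knots of Proposition \ref{prop:knots}. Put $F=\Sigma_h\lambda$, where $h$ has two non-degenerate critical points and is so $C^1$--small that $F\subset\{|y|<1,\ |z|<1\}$. We write $x=(x_1,x_2)$, with $x_2$ the spinning coordinate.

We first construct a thin sphere. Take a standard Legendrian sphere with one chord in $J^1\R^2$, with coordinates $(\tilde x,\tilde y,\tilde z)$, whose front over the unit disc consists of the two sheets $\tilde z=0$ and $\tilde z=-2-\tilde x_1$. For $0<\delta<1$, apply the map
\[
(x,y,z)=(-\delta\tilde y,\ \tilde x/\delta,\ \tilde z-\tilde x\cdot\tilde y),
\]
which preserves the contact form. The image $K$ is again a standard sphere with one chord, of degree two. In particular it has a graded augmentation in $R$. Its projection to the base has diameter $O(\delta)$, and $K\cap\{|y|\le1\}$ consists of the two discs
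\begin{equation}\label{eq:discs}
\{x=0,\ z=0,\ |y|\le1\}\quad\text{and}\quad\{x=(\delta,0),\ z=-2,\ |y|\le1\}.
\end{equation}

Given $m\ge1$, take $\delta$ small, and let $K_0$ be the union of $m$ translates of $K$ in the $x_2$--direction that have disjoint projections to the base. Let $K_s$ be the translate of $K_0$ by $s$ in the $x_1$--direction.

In case (1) of Proposition \ref{prop:knots}, let $s_\pm$ be as given there. In case (2), let $s_-$ be a point at which there is no standard cusp, and let $s_+$ be obtained from it by going around the circle a positive number of times. In both cases let $\nu$ be the number of times that a standard cusp is passed as $s$ increases from $s_-$ to $s_+$.

\begin{lem}\label{lem:sweep}
There is a connected exact Lagrangian cobordism $L$ with vanishing Maslov class from $F\cup K_{s_-}$ to $F\cup K_{s_+}$. It is diffeomorphic to the result of $m\nu$ zero-surgeries on $\R\times(F\sqcup K_0)$. In case (2), its projection to the jet space lies in a compact set that does not depend on $s_+$.
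\end{lem}

\begin{proof}
\emph{The trace.} Choose $0<\kappa<1$ so small that every point of $F$ with $|z|\le\kappa$ and $x_1\in[s_-,s_+]$ lies in one of the models
\begin{equation}\label{eq:model}
x_1=x^0+u^2,\qquad y_1=hu,\qquad y_2=\tfrac23h'u^3,\qquad z=\tfrac23hu^3
\end{equation}
coming from the standard cusps. Choose a function $s(\tau)$ with $0\le s'\le\kappa$ which equals $s_\pm$ for $\pm\tau\gg0$. We also require $s'=\kappa$ on an interval containing all times at which $s(\tau)$ passes a standard cusp. Put
\[
\Gamma=\{(\tau,\ x_1+s(\tau),\ x_2,\ y,\ z-s'(\tau)y_1):(x,y,z)\in K_0\}.
\]
This is an embedded copy of $\R\times K_0$, and
\[
e^\tau\alpha|_\Gamma=-e^\tau\bigl(d(s'y_1)+s'y_1\,d\tau\bigr)=d(-e^\tau s'y_1).
\]

A point of $\Gamma\cap(\R\times F)$ has $|y|<1$, so it comes from one of the discs \eqref{eq:discs}. The second disc only gives points with $z<-1$, and these are not on $F$. On the first disc we have $z=-s'y_1$, so $|z|\le\kappa$ and \eqref{eq:model} applies. This gives $\frac23u^3+s'u=0$. Since $s'\ge0$, it follows that $u=0$.

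Hence there are exactly $m\nu$ intersection points, one for each sphere and each passage of a standard cusp. The two tangent spaces at such a point are
\begin{equation}\label{eq:tangent}
\langle\partial_\tau,\partial_{y_1},\partial_{x_2}\rangle\quad\text{and}\quad\langle\partial_\tau+\kappa\partial_{x_1},\ \partial_{y_1}-\kappa\partial_z,\ \partial_{y_2}\rangle ,
\end{equation}
which are transverse. The primitives $0$ on $\R\times F$ and $-e^\tau s'y_1$ on $\Gamma$ both vanish at these points.

\emph{Exact surgery.} We remove the intersection points by Polterovich surgery \cite{Pol}. Choose a small Darboux ball in $\C^3$ in which $\R\times F$ and $\Gamma$ become $\R^3$ and $i\R^3$. Write $e^\tau\alpha=\lambda_0+d\psi$ there, where $\lambda_0$ is the radial Liouville form and $\psi(0)=0$. Both primitives then equal $\psi$. Replace the two planes by
\[
\{\gamma(t)v:t\in\R,\ v\in S^2\subset\R^3\},
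\]
where $\gamma$ is an embedded curve in an open half-plane of $\C$ that comes in along $\R_{>0}$ and leaves along $i\R_{>0}$. We obtain $\gamma$ by rounding the corner of the first quadrant, and then pushing part of the real ray slightly downwards so as to restore the area that was cut off. Thus $\int_\gamma\lambda_0=0$, and the primitive extends over the handle. The conjugate curve $\bar\gamma$ gives a second surgery with the same property. For any choices between the two, we obtain a connected, embedded exact Lagrangian cobordism.

\emph{The Maslov class.} We use gradings as in \cite{Sei}, that is, real lifts of the phase $\frac1\pi\arg\det$ of the tangent spaces. Both $\R\times F$ and $\Gamma$ can be graded. In a Darboux ball as above, the grading of $\Gamma$ minus that of $\R\times F$ is a number $\Delta\in\frac12+\Z$, which is determined by the Maslov index of the intersection point. On the handle the phase is $\frac1\pi(\arg\gamma'+2\arg\gamma)$. It changes by $-\frac12+1=\frac12$ along $\gamma$, and by $-\frac12$ along $\bar\gamma$. So the grading extends over one of the two handles whenever $\Delta=\pm\frac12$.

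Compute gradings with respect to the vertical polarization, which is invariant under translations in $\tau$ and $x$. The pair \eqref{eq:tangent} is the same at all intersection points. The intersection points on one component of $\Gamma$ lie on a straight segment along which the tangent space of $\Gamma$ is constant, so the grading of $\Gamma$ takes the same value at all of them. Up to sign and an additive constant, the grading of $\R\times F$ at such a point is the potential of the cusp, which is $0$ or $1$. Thus $\Delta$ takes only two consecutive values on each component of $\Gamma$. After shifting the gradings of these components we have $\Delta=\pm\frac12$ everywhere. We choose the surgeries accordingly.

The last assertion follows from the formula for $\Gamma$, since $\kappa$ does not depend on $s_+$ and the surgery balls are small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
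First let $n=3$. We will apply Lemma \ref{lem:double} to the cobordisms of Lemma \ref{lem:sweep}. The double is obtained from $T^3$ and $m$ copies of $S^1\times S^2$ by $2m\nu$ zero-surgeries. It is connected, and it is orientable since its Maslov class vanishes. Hence it is the connected sum of $T^3$ with $2m\nu$ copies of $S^1\times S^2$. In particular it is parallelizable, and
\begin{equation}\label{eq:betti}
b_1=b_2=3+2m\nu .
\end{equation}

\emph{Suppose that $R$ lacks the rank property.} Fix $a$ such that \eqref{eq:XY} can be solved for all $N>a$. Use the knot of Proposition \ref{prop:knots}(1), so that $\nu=2N$ and everything lies in $J^1(\R\times S^1)\subset J^1\R^2$. Take $m=|\MQ(F)|$ and $\delta$ small. The torus $F$ and the spheres have graded augmentations in $R$.

At the negative end there are no mixed chords. At the positive end, each of the two discs \eqref{eq:discs} of each sphere has one transverse chord with each of the $4a$ sheets of $F$, and there are no other mixed chords. Therefore the double $\Lambda$ satisfies
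\[
|\MQ(\Lambda)|=2|\MQ(F)|+2m+8am=(8a+4)m .
\]
By \eqref{eq:betti}, $|\MQ(\Lambda)|/b_1<(2a+1)/N$. This tends to zero as $N\to\infty$.

\emph{Suppose that $R$ lacks the IBN property.} Use the knot of Proposition \ref{prop:knots}(2), take $m=1$, and go around the circle $k$ times. We obtain cobordisms $L_k$ with $\nu=2(N-a)k$ from the fixed link $F\cup K_{s_-}\subset J^1T^2$ to itself. Their projections lie in a fixed compact subset of $J^1T^2$.

Rescale $(y,z)$ by a small constant, and apply the product of $\id_{T^*S^1}$ with a standard neighbourhood of the unknot $U$ that preserves the contact form. This embeds a neighbourhood of the compact set into $J^1(\R\times S^1)\subset J^1\R^2$. The induced map of symplectizations preserves $e^\tau\alpha$. It also preserves Maslov classes, because that of $U\times S^1$ vanishes. The image of $F$ is Legendrian isotopic to $\lambda^U\times S^1$. The image of $K_{s_-}$ is a standard sphere, since $K_{s_-}$ can be shrunk by a Legendrian isotopy into an arbitrarily small ball. So both components have graded augmentations in $R$.

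A small contactomorphism, independent of $k$, makes the image link chord-generic. Lemma \ref{lem:double} now gives Legendrian submanifolds $\Lambda_k$ whose number of chords does not depend on $k$, and which have $b_1=3+4(N-a)k$.

Finally, for $n>3$ we spin these examples $n-3$ times. This multiplies the number of chords by $2^{n-3}$. It preserves the vanishing of the Maslov class and, by (F1), the existence of a graded augmentation in $R$. By the K\"unneth formula, $b_i(\Lambda\times T^{n-3})\ge b_1(\Lambda)$ for $0<i<n$.\qed

\begin{rem}
The $L_k$ are exact Lagrangian endocobordisms, with unbounded Betti numbers, of a fixed link whose algebra is not acyclic. For loose Legendrians, such endocobordisms were constructed in \cite{DRGendo}.
\end{rem}

\section{Examples beyond finite-dimensional representations}

We deduce Theorem \ref{thm:C} from a realization result.

\begin{prop}\label{prop:real}
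Let $S$ be a non-zero finitely presented $\Z_2$--algebra, and let $n\ge5$. There is a Legendrian submanifold $\Lambda\subset\C^n\times\R$ with vanishing Maslov class, no chords of negative degree, and $H_0(\A(\Lambda))\cong S$.
\end{prop}

\begin{proof}
\emph{A bilinear presentation.} After adding generators for subwords, we may assume that $S$ has generators $s_0=1,s_1,\ldots,s_d$ and relations that are sums of products $s_ks_l$. Replace each $s_ks_l$ by $u_kv_l$, and add the relations $u_kv_0+u_0v_k$. This gives
\[
S\cong\Z_2\langle u_0,\ldots,u_d,v_0,\ldots,v_d\rangle/(u_0-1,\ v_0-1,\ \beta_1,\ldots,\beta_e),
\]
where $\beta_j=\sum_{k,l}\gamma^j_{kl}u_kv_l$ with $\gamma^j_{kl}\in\{0,1\}$.

Let $\mathcal X$ be the $2$--complex of the group presentation with generators $a_0,\ldots,a_d$, $a'_0,\ldots,a'_d$ and relators $r_j=\prod_{k,l}[a_k,a'_l]^{\gamma^j_{kl}}$. Its cellular differential vanishes. The cup product of the classes dual to $a_k$ and $a'_l$ takes the value $\gamma^j_{kl}\in\Z_2$ on the cell $r_j$.

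\emph{A link with three components.} Embed $\mathcal X$ in $\R^n$ and thicken it to a handlebody $M$ with one handle for each cell. Let $\Lambda_0$ be a Legendrian whose front has two sheets over $M$, joined by a cusp edge over $\partial M$. We choose their height difference to have one critical point of index $n-k$ for each $k$--cell. All chords of $\Lambda_0$ then have degree at least $n-2$.

The manifold $\Lambda_0$ is the double of $M$. Choose a Morse function $f$ on it such that $\{f\le4\}$ is a copy of $M$ inside the lower sheet, containing one critical point of index $k$ and value $k-1$ for each $k$--cell. We require these critical points to give the handle decomposition of $M$, and all other critical points to have index at least $n-2$. In a standard neighbourhood of $\Lambda_0$, let $\Lambda_i$ be the $1$--jet of $f_i$, where
\[
f_1=\eta(f+\chi),\qquad f_2=0,\qquad f_3=-\eta(f+\chi').
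\]
Here $\eta>0$ is small, and $\chi,\chi'$ are small generic functions. We choose them so that, among the critical points of index one, $f_1-f_2$ has positive critical values exactly at the $a_k$, $f_2-f_3$ has them exactly at the $a'_l$, and $f_1-f_3$ has none. Give all three components the Maslov potential of $\Lambda_0$.

The long chords of this link have degree at least $n-2$. The short chords are the critical points of the functions $f_i-f_j$ with positive critical value, and their degree is the Morse index minus one. So no chord has negative degree. The chords of degree zero are $u_k$, between $\Lambda_1$ and $\Lambda_2$ at $a_k$, and $v_l$, between $\Lambda_2$ and $\Lambda_3$ at $a'_l$. The chords of degree one are $r_j^{12}$, $r_j^{23}$ and $r_j^{13}$, located at the critical points of index two.

\emph{The differential.} The front has no singularities other than cusp edges and crossings. Hence the differential counts rigid Morse flow trees with one positive puncture \cite[Theorem 1.1]{EkTrees}. Along such a tree, the height difference is positive and at most the length of the positive puncture. For a chord of degree one this length is less than $3\eta$. On $\{f=4\}$ the three lower sheets are more than $3\eta$ apart, and over $\{f\le4\}$ the upper sheets are far from the lower ones. So the tree stays in the three lower sheets over $\{f<4\}$, where it is an ordinary gradient tree.

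The negative punctures have degree zero. It follows that $\partial r_j^{12}$ and $\partial r_j^{23}$ count gradient lines, and they vanish because the cellular differential does. The only words that can occur in $\partial r_j^{13}$ are the $u_kv_l$. The coefficient of $u_kv_l$ is the mod $2$ intersection number of the descending disc of $r_j$ with the ascending manifolds of $a_k$ and $a'_l$. This is the cup product, so $\partial r_j^{13}=\beta_j$. (With the opposite convention for reading words, start with $S^{\op}$.) Thus the link has
\[
H_0=\Z_2\langle u_0,\ldots,u_d,v_0,\ldots,v_d\rangle/(\beta_1,\ldots,\beta_e).
\]

\emph{Setting $u_0=v_0=1$.} By varying $\chi$ near $a_0$ and $\chi'$ near $a'_0$, we can let the lengths of $u_0$ and $v_0$ tend to zero while all other lengths stay bounded away from zero. Any two transverse pairs of Lagrangian germs are symplectomorphic. So near each of these two chords there are coordinates, preserving the contact form, in which the link consists of the $1$--jets of $0$ and $|x|^2+\epsilon$. This is the local model for the result of a Legendrian ambient $(n-1)$--surgery \cite{DRsurg}; undoing the surgery joins the two sheets along a small cusp sphere. Let $\Lambda$ be obtained by undoing both surgeries. It is connected and has vanishing Maslov class. Its chords are the remaining chords of the link, with the same degrees.

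By \cite[Theorem 1.1]{DRsurg}, for a suitable almost complex structure the surgery cobordism induces a surjection from the DGA after the surgery to the DGA before it. The kernel is generated by $c-1$, where $c$ is the short chord. We apply this first to $u_0$ and then to $v_0$.

It remains to see that $v_0$ is preserved by the first surjection, and that both chords are preserved by the maps comparing different almost complex structures. These maps increase lengths by at most a bounded factor, and they send a mixed chord to a sum of words running between the same two components. If $u_0$ and $v_0$ are short enough, the only such word is the chord itself. The image is non-zero, because both chords map to $1\neq0$ in $S$. Hence $H_0(\A(\Lambda))$ is the quotient of the algebra above by $u_0-1$ and $v_0-1$, which is $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Let $\mathcal G=\langle a,t\mid ta^2t^{-1}=a^3\rangle$ be the Baumslag--Solitar group, and put $g=[tat^{-1},a]$. The element $g$ is non-trivial by Britton's lemma, and it has infinite order since $\mathcal G$ is torsion-free. Let $S$ be obtained from $\Z_2[\mathcal G]$ by adjoining a generator $w$ with the relation $w(1+g)=1$.

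In a finite quotient of $\mathcal G$, the elements $a^2$ and $a^3$ have the same order, so the order of $a$ is prime to $6$. Then $tat^{-1}$ is a power of $a$, and $g$ becomes trivial. Finitely generated linear groups are residually finite by Malcev's theorem, so $g$ is trivial in every finite-dimensional representation of $\mathcal G$ over a field. Hence $S$ has no non-zero finite-dimensional representation.

On the other hand, $\mathcal G$ is residually solvable \cite{Kro}, and therefore sofic \cite{Pes}. A sofic approximation assigns permutation matrices of size $d_k$ to $a$ and $t$, so that the relation of $\mathcal G$ holds up to rank $o(d_k)$ and each fixed non-zero power of $g$ has $o(d_k)$ fixed points. The permutation $g$ then has $o(d_k)$ cycles, so the kernel of $1+g$ has dimension $o(d_k)$. We can therefore choose a matrix $w$ for which $w(1+g)-1$ has rank $o(d_k)$. Thus all relations of $S$ can be satisfied up to rank $o(d_k)$, and in particular $S\neq0$.

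Let $\Lambda$ be given by Proposition \ref{prop:real}. There is a unital map $S\cong H_0(\A(\Lambda))\to\MC_\Lambda$, so $\MC_\Lambda$ has no finite-dimensional representation. Since no chord has negative degree, the projection $\A(\Lambda)\to H_0(\A(\Lambda))\cong S$ is a graded augmentation. Express the image of each chord of degree zero as a polynomial in the generators of $S$, and substitute the matrices above. This gives a graded asymptotic representation.\qed

\section{Limitations of the results}\label{sec:limits}

For $n=1$, inequality \eqref{eq:arnold} only asserts the existence of a chord. For a horizontally displaceable surface of genus $g$, the identity in Remark \ref{rem:parity} gives
\[
|\MQ(\Lambda)|=g-1+2c_{\mathrm{even}} .
\]
So \eqref{eq:arnold} fails by at most two, and it fails only if $c_{\mathrm{even}}=0$. If there is a graded augmentation in a non-zero algebra $R$, the proof of Theorem \ref{thm:A} shows that the non-zero module $R\otimes H_0\otimes R$ is generated by $c_0+c_2$ elements, and so \eqref{eq:arnold} holds. Thus $n\ge3$ is the exact range in which Theorem \ref{thm:B} and Corollary \ref{cor:nonacyclic} are true. We do not decide whether a surface with only ungraded augmentations can have $g-1$ chords.

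Theorems \ref{thm:A} and \ref{thm:B} also say nothing about a single algebra $R$ which has the rank property while $R\otimes R^{\op}$ does not. We do not know whether such an algebra exists. This is the reason for the closure assumption in Corollary \ref{cor:iff}.

\end{document}
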